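\documentclass[11pt]{article}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newenvironment{example}{\begin{ex}}{\hfill$\blacksquare$\end{ex}}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ic}[1]{\overline{#1}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Euler conductors and the integral closure of the Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

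\begin{abstract}
We determine exactly when the conjecture of Ma and Zuo on the Euler conductor $J_f:f$ of an isolated hypersurface singularity is true. The conjecture says that this ideal is not contained in the integral closure of the Jacobian ideal $J_f$. Over every field, we prove it in at most three variables and give counterexamples in four or more. We also prove a replacement in $n\geq 3$ variables: modulo $J_f$, the conductor is not contained in the rational power of $J_f$ of exponent $(n-1)/2$. In characteristic zero this exponent is optimal. The proof rests on a lower bound for the colength of Gorenstein ideals, which also improves Lech's inequality for such ideals by a factor of two.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $R=k[[x_1,\dots,x_n]]$ be a power series ring over a field, with maximal ideal $\fm$, and let $f\in\fm^2$ define an isolated hypersurface singularity. Write $J_f=(\partial_1f,\dots,\partial_nf)$ for its Jacobian ideal. In \cite{Saito} Saito shows that a complex isolated singularity is weighted homogeneous in suitable coordinates precisely when $f\in J_f$. The failure of this condition is recorded by the \emph{Euler conductor}
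\[
J_f:f=\{g\in R \ | \ gf\in J_f\}.
\]
This ideal consists of the quotients $\theta(f)/f$, where $\theta$ runs over the vector fields tangent to the hypersurface. When the Milnor number $\mu$ is finite, its colength is $\mu-\tau$, where $\tau$ is the Tjurina number.

Hassanzadeh, Nasrollah Nejad and Simis conjectured that in characteristic zero the conductor is never contained in the Tjurina ideal $(J_f,f)$, and proved this for plane curves. Zhang and Zuo \cite{ZZ} have recently proved it in all dimensions. In characteristic zero $f$ lies in the integral closure $\ic{J_f}$ (see \cite[Chapter 7]{HS}). Hence the following statement, proposed by Ma and Zuo \cite[Conjecture 3.10]{MZ}, is stronger. We quote it from \cite[Conjecture 1.4]{ZZ}.

\begin{conjecture}[Ma--Zuo]\label{conj}
Let $k$ be any field. Suppose that $f\in\fm^2$ satisfies $\dim_kR/(J_f,f)<\infty$ and $f\in\ic{J_f}$. Then $J_f:f\not\subseteq\ic{J_f}$.
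\end{conjecture}

Zhang and Zuo give a counterexample over $\mathbb{Q}$ in five variables \cite[Theorem 7.3]{ZZ}. This does not decide the conjecture in lower dimensions, and in particular for surface singularities. In this paper we decide it for every $n$ and every $k$, and we find the statement which takes its place when it fails. That statement uses rational powers of ideals, for which we refer to \cite[Section 10.5]{HS}.

\begin{definition}
Let $J\subset R$ be an ideal and let $t=u/v$, where $u$ and $v$ are positive integers. The \emph{rational power} of $J$ of exponent $t$ is
\[
\ic{J^t}=\{g\in R \ | \ g^v \text{ is integral over } J^u\}.
\]
It is an ideal, it depends only on $t$, and it decreases as $t$ increases.
\end{definition}

Our results on singularities are in Section \ref{sec:sing}. Theorem \ref{thm:exact} states that, over any field, Conjecture \ref{conj} holds in $n$ variables if and only if $n\leq3$. The substance of this is the case $n=3$. It is a special case of Theorem \ref{thm:euler}, which states that for all $n\geq3$, under the hypotheses of the conjecture,
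\begin{equation}\label{eq:intro}
J_f:f^i\ \not\subseteq\ J_f+\ic{J_f^{(n-i)/2}},\qquad 1\leq i<n.
\end{equation}
In particular, the conjecture becomes true for all $n\geq 3$ when $J_f:f$ is replaced by $J_f:f^{n-2}$. In Proposition \ref{prop:sharp} we show that in characteristic zero neither $(n-i)/2$ nor $n-2$ can be lowered. Thus surfaces lie exactly on the boundary of the range in which the conjecture is true. Our examples in characteristic zero are obtained by varying the degree and the dimension in the example of Zhang and Zuo.

We deduce \eqref{eq:intro} from two estimates which hold for any ideal $J$ generated by a system of parameters. They are stated in Section \ref{sec:colength}. The first bounds the colength of $J:f$ from above when $f$ lies in a given rational power of $J$. It is a standard count of monomials in Frobenius powers, of the kind used in Hilbert--Kunz theory \cite{WY,Taylor}. The second, Theorem \ref{thm:lower}, is our main technical result. It bounds the same colength from below when $J:f$ lies in a given rational power of $J$. The obvious lower bound is too small by a factor of two. In Section \ref{sec:proof} we recover this factor from Gorenstein duality, using a decomposition into torus weights to control the maps between two monomial modules. At the exponent in \eqref{eq:intro} the two estimates then coincide, and a second order term makes the lower one strict.

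The idea of bounding the length of a Gorenstein ring through maps from the canonical module of a quotient to that quotient comes from the theory of Gorenstein colength, due to Teter \cite{Teter} and Ananthnarayan \cite{An1,An2}. Theorem \ref{thm:lower} also has a consequence in this direction. Lech \cite{Lech} proves that an $\fm$-primary ideal $I\subset R$ has multiplicity $e(I)\leq n!\dim_kR/I$. In Corollary \ref{cor:lech} we show that $n!$ can be replaced by $n!/2$ when $n\geq 2$ and $R/I$ is Gorenstein. This constant is optimal.

\subsection*{Further questions}
Two points are not settled here. First, \eqref{eq:intro} holds in all characteristics, but our proof that its exponent is optimal uses the strong Lefschetz property, and so only applies in characteristic zero. Second, the statements of Section \ref{sec:colength} make sense for regular local rings of mixed characteristic, whereas our proofs require the ring to contain a field.

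\section{Parameter ideals and Frobenius powers}\label{sec:setup}
Until the end of Section \ref{sec:proof} we assume that $n\geq2$. We fix a \emph{parameter ideal} $J=(g_1,\dots,g_n)\subset R$, meaning an $\fm$-primary ideal with $n$ generators. Length is denoted by $\lambda$. Since $R$ is Cohen--Macaulay, the multiplicity of $J$ is $e(J)=\lambda(R/J)$. The standard facts that we use about Cohen--Macaulay and Gorenstein rings can be found in \cite{BH}.

Rational powers enter our estimates through the following observation. We use the convention that $J^j=R$ for $j\leq0$.

\begin{lemma}\label{lem:powers}
Let $h\in\ic{J^t}$. There is an integer $c\geq1$ such that $h^N\in J^{\lceil tN\rceil-c}$ for all $N\geq1$.
\end{lemma}
\begin{proof}
Write $t=u/v$, and suppose that $h^v$ satisfies an equation of integral dependence of degree $d$ over $J^u$. Then $h^{vM}\in J^{u(M-d+1)}$ for all $M\geq 0$. For $M=\lfloor N/v\rfloor$ this exponent is an integer which is at least $tN-ud$. Hence we can take $c=ud$.
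\end{proof}

The homomorphism $k[[y_1,\dots,y_n]]\to R$ which sends $y_j$ to $g_j$ makes $R$ a free module of rank $e(J)$. Given a positive integer $q$, define
\[
B_q=k[y_1,\dots,y_n]/(y_1^q,\dots,y_n^q),\qquad A_q=R/(g_1^q,\dots,g_n^q).
\]
Then $A_q$ is an Artinian Gorenstein ring, and it is a free $B_q$-module of rank $e(J)$. Let $\fn$ be the maximal ideal of $B_q$, and filter $A_q$ by the ideals
\[
F^j=\fn^jA_q=J^jA_q.
\]
They satisfy $F^iF^j=F^{i+j}$ for $i,j\geq 0$, and $F^j=0$ for $j>n(q-1)$. The length of $A_q/F^j$ is $e(J)$ times the number of nonzero monomials in $B_q$ of degree less than $j$. Its asymptotics are therefore governed by the function
\[
V_n(t)=\vol\{z\in[0,1]^n \ | \ z_1+\dots+z_n\leq t\}.
\]
Note that $V_n(t)=t^n/n!$ for $0\leq t\leq1$, and that $V_n(t)+V_n(n-t)=1$. If $q\to\infty$ and $j/q\to t$, then
\begin{equation}\label{eq:limit}
q^{-n}\lambda(A_q/F^j)\to e(J)V_n(t),\qquad q^{-n}\lambda(F^j)\to e(J)V_n(n-t).
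\end{equation}

\begin{lemma}\label{lem:convex}
Let $n\geq3$. Then $V_n$ is of class $C^2$, and $V_n''(t)>0$ for $0<t<n/2$.
\end{lemma}
\begin{proof}
We have $V_n(t)=\int_{t-1}^tV_{n-1}(s)\,ds$, and $V_1$ is continuous. Hence $V_n$ is of class $C^{n-1}$. For $n\geq2$ the derivative $\rho_n=V_n'$ is symmetric about $n/2$ and vanishes outside $(0,n)$. We show by induction that it is strictly increasing on $[0,n/2]$. For $n=2$ it is equal to $t$ on this interval. For $n\geq3$ we have
\[
V_n''(t)=\rho_{n-1}(t)-\rho_{n-1}(t-1).
\]
If $0<t<n/2$, then $t$ lies in $(0,n-1)$ and is strictly closer to $(n-1)/2$ than $t-1$ is. By the induction hypothesis the difference is positive.
\end{proof}

Now suppose that $k$ has characteristic $p>0$ and that $q$ is a power of $p$. Given an ideal $I$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of its elements, so that $A_q=R/J^{[q]}$. The Frobenius map of a regular ring is flat \cite{Kunz}. Therefore, for every $f\in R$ and every ideal $I$ of finite colength,
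\begin{equation}\label{eq:kunz}
J^{[q]}:f^q=(J:f)^{[q]},\qquad \lambda(R/I^{[q]})=q^n\lambda(R/I).
\end{equation}
Combining these gives
\begin{equation}\label{eq:image}
\lambda(f^qA_q)=q^n\lambda(R/(J:f)).
\end{equation}
The next lemma makes these formulas available for proving statements in characteristic zero.

\begin{lemma}\label{lem:modp}
Suppose that $k$ has characteristic zero. Let $f\in R$, and let $t,w\in(0,n]$ be rational. There exist a finite field $\kappa$, a parameter ideal $J'$ of $R'=\kappa[[x_1,\dots,x_n]]$, and an element $f'\in R'$, such that
\[
e(J')=e(J),\qquad \lambda(R'/(J':f'))=\lambda(R/(J:f)).
\]
They can be chosen so that each of the following conditions, if it holds for $(J,f)$, also holds for $(J',f')$:
\[
\text{(a)}\ \ f\in J+\ic{J^w},\qquad\qquad \text{(b)}\ \ J:f\subseteq J+\ic{J^t}.
\]
\end{lemma}
\begin{proof}
If (a) holds, subtract an element of $J$ from $f$ so that $f\in\ic{J^w}$. Write $J:f=J+(h_1,\dots,h_m)$, choosing $h_i\in\ic{J^t}$ if (b) holds. Fix $N$ such that $\fm^N\subseteq J$. By Nakayama's lemma, we can change the $g_j$ by elements of $\fm^{N+1}$ without changing $J$. We can also change $f$ and the $h_i$ by elements of $\fm^{nN}\subseteq J^n$ without affecting any of the above. Hence we may assume that all of these elements are polynomials.

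Consider the inclusion $\fm^N\subseteq J$, together with the equations of integral dependence which express $f\in\ic{J^w}$ and $h_i\in\ic{J^t}$, when these apply. They amount to finitely many assertions that a polynomial lies in an ideal of $R$ generated by specified products of the $g_j$, $f$ and $h_i$. The ring $R$ is faithfully flat over $k[x]_{(x)}$. Therefore, after multiplication by a polynomial with constant term $1$, each assertion is witnessed by an identity in $k[x]$. Let $\Lambda\subset k$ be a finitely generated $\mathbb{Z}$-algebra containing the coefficients of all the polynomials involved, and set
\[
C=\Lambda[x]/\big((g_1,\dots,g_n)+(x)^N\big).
\]
This is a finite $\Lambda$-module, and $C\otimes_\Lambda k=R/J$. After inverting a nonzero element of $\Lambda$, we may assume that $C$, $C/fC$ and $C/(h_1,\dots,h_m)C$ are free. In particular $C$ embeds in $R/J$, so that $fh_i=0$ in $C$.

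Let $\kappa$ be the quotient of $\Lambda$ by a maximal ideal, which is a finite field, and use primes to denote the reductions. The identities persist. Hence the conditions of integral dependence are preserved, $J'$ contains $(x)^N$, and $R'/J'=C\otimes_\Lambda\kappa$. By freeness, the colengths of $J$, $(J,f)$ and $(J,h_1,\dots,h_m)$ are unchanged. So is the colength of $J:f$, since it is the difference of the first two. Finally, $(J',h_1',\dots,h_m')$ is contained in $J':f'$ and has the same colength. Hence these ideals are equal.
\end{proof}

\section{The colength of a conductor}\label{sec:colength}
In this section $f$ is an arbitrary element of $R$. We estimate the colength of $J:f$ from both sides.

\subsection*{The upper bound}
The following estimate is a standard application of \eqref{eq:limit}; compare \cite{WY,Taylor}. For $w=1$ and $J=J_f$ it is an upper bound on $\mu/\tau$, which to our knowledge is due to Ma and Zuo \cite{MZ}. We claim no novelty for it, and include the proof because we need it for all $w$.

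\begin{proposition}\label{prop:upper}
Let $w\in(0,n)$ be rational and let $f\in J+\ic{J^w}$. Then
\[
\lambda(R/(J:f))\leq 2\,V_n\Big(\frac{n-w}{2}\Big)\,e(J).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:modp} we may assume that $k$ has characteristic $p>0$. We may also assume that $f\in\ic{J^w}$. Let $q$ be a power of $p$, and set $t=(n-w)/2$ and $b=\lfloor tq\rfloor$. By Lemma \ref{lem:powers} we have $f^qF^b\subseteq F^{b+\lceil wq\rceil-c}$, with $c$ independent of $q$. Therefore
\[
\lambda(f^qA_q)\leq\lambda(A_q/F^b)+\lambda(F^{b+\lceil wq\rceil-c}).
\]
Divide by $q^n$ and apply \eqref{eq:image} and \eqref{eq:limit}. Both terms on the right tend to $e(J)V_n(t)$, because $n-t-w=t$.
\end{proof}

\subsection*{The lower bound}
Suppose that $J:f\subseteq J+\ic{J^t}$. Then the same count gives $\lambda(R/(J:f))\geq V_n(t)e(J)$. However, this ignores the fact that $R/(J:f)$ is Gorenstein. Taking it into account doubles the bound.

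\begin{theorem}\label{thm:lower}
Let $t\in(0,n/2]$ be rational, and suppose that $J:f\subseteq J+\ic{J^t}$. Then
\[
\lambda(R/(J:f))\geq 2\,V_n(t)\,e(J).
\]
The inequality is strict if $n\geq3$ and $t<n/2$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. We first draw two consequences.

\begin{corollary}\label{cor:order}
Let $n\geq3$, let $w\in(0,n)$ be rational, and let $f\in J+\ic{J^w}$. Then
\[
J:f\ \not\subseteq\ J+\ic{J^{(n-w)/2}}.
\]
\end{corollary}
\begin{proof}
Otherwise the strict inequality of Theorem \ref{thm:lower} holds with $t=(n-w)/2$. This contradicts Proposition \ref{prop:upper}.
\end{proof}

\begin{corollary}\label{cor:lech}
Let $S$ be a regular local ring of dimension $n\geq2$ which contains a field. Let $I$ be a proper ideal such that $S/I$ is Artinian and Gorenstein. Then
\[
e(I)\leq\frac{n!}{2}\,\lambda(S/I),
\]
and the inequality is strict if $n\geq3$.
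\end{corollary}
\begin{proof}
Completing and then extending the coefficient field preserves the multiplicity, the colength and the Gorenstein property. Hence we may assume that $S=R$ and that $k$ is infinite. Then $I$ has a reduction $J$ which is a parameter ideal, so that $J\subseteq I\subseteq\ic{J}$ and $e(J)=e(I)$ \cite[Chapters 8 and 11]{HS}. The module $(J:I)/J$ is the canonical module of $R/I$, and so it is generated by a single element $f$. Since $R/J$ is Gorenstein, we have $J:f=J:(J:I)=I$. Now apply Theorem \ref{thm:lower} with $t=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:proof}
By \eqref{eq:image}, we need a lower bound on the length of $f^qA_q$. For a suitable $b$ close to $tq$, this module has $A_q/F^b$ as a quotient and $F^{nq-b}$ as a submodule. Each of them accounts for half of the desired bound. The difficulty is that they might overlap, in the sense that the composite
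\[
F^{nq-b}\to f^qA_q\to A_q/F^b
\]
might have a large image. We rule this out using only the fact that the composite is $B_q$-linear. We then refine the count in order to obtain the strict inequality.

\subsection*{Maps between monomial modules}
Fix a positive integer $q$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb{Z}^n$, and for $\alpha\in\mathbb{Z}^n$ write $\deg\alpha=\alpha_1+\dots+\alpha_n$. The monomials $y^\alpha$, for $\alpha$ in the cube $Q=\{0,\dots,q-1\}^n$, form a basis of $B_q$.

\begin{lemma}\label{lem:monomial}
Let $a\geq b\geq1$. Every $B_q$-linear map $\psi:\fn^a\to B_q/\fn^b$ has its image contained in $\fn^{b-1}/\fn^b$.
\end{lemma}
\begin{proof}
Both modules are finite-dimensional and $\mathbb{Z}^n$-graded. Hence $\psi$ is a sum of homogeneous $B_q$-linear maps, and we may assume that it is homogeneous of weight $\gamma\in\mathbb{Z}^n$. Consider the box
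\[
\Pi=Q\cap(Q-\gamma)=\{\alpha\in\mathbb{Z}^n \ | \ l_j\leq\alpha_j\leq l_j+s_j \text{ for all } j\},
\]
where $l_j=\max(0,-\gamma_j)$ and $s_j=q-1-|\gamma_j|$. Let $\Pi_d$ be the set of its points of degree $d$. If $\alpha\in Q\setminus\Pi$ has degree at least $a$, then $\psi(y^\alpha)=0$, because the target has no component of weight $\alpha+\gamma$.

Suppose that the conclusion is false. The module $\fn^a$ is generated by monomials of degree $a$, so one of them is not mapped into $\fn^{b-1}/\fn^b$. Its exponent lies in $\Pi_a$, and we must have
\[
a+\deg\gamma\leq b-2.
\]
In particular $\deg\gamma<0$. Furthermore, for every $\alpha\in\Pi_a\cup\Pi_{a+1}$ the monomial $y^{\alpha+\gamma}$ is nonzero in $B_q/\fn^b$. Hence there is a unique scalar $c_\alpha$ such that $\psi(y^\alpha)=c_\alpha y^{\alpha+\gamma}$. We reach a contradiction in three steps.

\begin{enumerate}
\item \emph{The scalar $c_\alpha$ is nonzero for every $\alpha\in\Pi_a$.} Let $\alpha$ and $\alpha'$ be distinct points of $\Pi_a$. Choose $i$ and $j$ with $\alpha_i>\alpha'_i$ and $\alpha_j<\alpha'_j$. Then $\alpha+\varepsilon_j\in\Pi_{a+1}$ and $\alpha+\varepsilon_j-\varepsilon_i\in\Pi_a$. By linearity,
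\[
c_\alpha=c_{\alpha+\varepsilon_j}=c_{\alpha+\varepsilon_j-\varepsilon_i}.
\]
The last of these points is closer to $\alpha'$ than $\alpha$ is. By induction $c_\alpha=c_{\alpha'}$. So $c_\alpha$ is constant on $\Pi_a$, and it is nonzero at one point.

\item \emph{There are indices $i\neq j$ such that $\gamma_i<0$ and $s_i\leq s_j$.} Choose $i$ so that $\gamma_i$ is minimal. It is negative because $\deg\gamma<0$. If $\gamma_j\leq0$ for some $j\neq i$, then $|\gamma_j|\leq|\gamma_i|$. Otherwise the remaining coordinates are positive and their sum is less than $|\gamma_i|$, so the same inequality holds for every $j\neq i$. Here we use that $n\geq2$. For this choice of $i$ we have $l_i>0$ and $l_i+s_i=q-1$.

\item \emph{The map $\psi$ fails to be linear at one of the two faces of $\Pi$ in direction $i$.} Let $l=(l_1,\dots,l_n)$ and $M=a-\deg l$. Since $\Pi_a$ is not empty, all $s_\nu\geq 0$ and $0\leq M\leq s_1+\dots+s_n$.

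Suppose first that $M\geq s_i$. Then there is a point $\alpha\in\Pi_a$ with $\alpha_i=q-1$, so that $y_iy^\alpha=0$. On the other hand, $\alpha+\gamma+\varepsilon_i$ lies in $Q$, because $\gamma_i<0$, and it has degree at most $b-1$. Hence $y_i\psi(y^\alpha)=c_\alpha y^{\alpha+\gamma+\varepsilon_i}\neq0$, which is a contradiction.

Suppose next that $M<s_i$, so that $M+1\leq s_j$. Let $\alpha=l+M\varepsilon_j$. Then $\alpha\in\Pi_a$ and $\alpha+\varepsilon_j\in\Pi_{a+1}$, so that $y_j\psi(y^\alpha)\neq0$. The point $\alpha'=\alpha+\varepsilon_j-\varepsilon_i$ has degree $a$, and its $i$-th coordinate is $l_i-1\geq0$. Hence it lies in $Q\setminus\Pi$, and $\psi(y^{\alpha'})=0$. This contradicts the relation $y_jy^\alpha=y_iy^{\alpha'}$. \qedhere
\end{enumerate}
\end{proof}

\subsection*{The length of a principal ideal}
We now apply Lemma \ref{lem:monomial} to the ring $A_q$.

\begin{lemma}\label{lem:divide}
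Let $b$ be an integer with $1\leq b\leq nq/2$, and let $a=nq-b$. Suppose that $\varphi\in A_q$ satisfies $\ann(\varphi)\subseteq F^b$. Then
\[
F^{a+r}\subseteq\varphi F^{b+r-1}\qquad\text{for all } r\geq0.
\]
\end{lemma}
\begin{proof}
Since $F^aF^b=0$, the ideal $F^a$ annihilates $\ann(\varphi)$. In an Artinian Gorenstein ring every ideal is equal to its double annihilator. Hence $F^a\subseteq\varphi A_q$, and we obtain a $B_q$-linear map
\[
\Psi:F^a\hookrightarrow\varphi A_q\cong A_q/\ann(\varphi)\to A_q/F^b,\qquad \varphi z\mapsto z+F^b.
\]
A basis of $A_q$ over $B_q$ identifies the source with a direct sum of copies of $\fn^a$, and the target with a direct sum of copies of $B_q/\fn^b$. Since $a\geq b$, Lemma \ref{lem:monomial} applies to each component of $\Psi$. Therefore the image of $\Psi$ lies in $F^{b-1}/F^b$. This says that $F^a\subseteq\varphi F^{b-1}$. Multiplying by $F^r$ gives the result.
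\end{proof}

\begin{lemma}\label{lem:count}
In the setting of Lemma \ref{lem:divide}, suppose that the ideal $\ann(\varphi)$ is generated by $m$ elements. Then for all $r\geq0$,
\[
\lambda(\varphi A_q)\geq\lambda(A_q/F^{b+r-1})+\lambda(F^{a+r})-m\,\lambda(A_q/F^r).
\]
\end{lemma}
\begin{proof}
Multiplication by $\varphi$ gives a surjection $A_q/F^{b+r-1}\to\varphi A_q/\varphi F^{b+r-1}$. Its kernel is the image of $\ann(\varphi)$. This kernel has $m$ generators, and it is annihilated by $F^r$ because $\ann(\varphi)\subseteq F^b$. Hence
\[
\lambda(\varphi A_q/\varphi F^{b+r-1})\geq\lambda(A_q/F^{b+r-1})-m\,\lambda(A_q/F^r).
\]
By Lemma \ref{lem:divide} we also have $\lambda(\varphi F^{b+r-1})\geq\lambda(F^{a+r})$. Now add the two inequalities.
\end{proof}

\subsection*{The limit}
We can now complete the proof of Theorem \ref{thm:lower}. By Lemma \ref{lem:modp} we may assume that $k$ has characteristic $p>0$. Since $J\subseteq J:f\subseteq J+\ic{J^t}$, we can write
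\[
J:f=J+(h_1,\dots,h_m),\qquad h_i\in\ic{J^t}.
\]
Choose $c\geq1$ so that Lemma \ref{lem:powers} holds for all of the $h_i$. Let $q$ be a power of $p$, let $\varphi$ be the class of $f^q$ in $A_q$, and set $b=\lceil tq\rceil-c$. For large $q$ we have $1\leq b\leq tq\leq nq/2$. By \eqref{eq:kunz},
\[
\ann(\varphi)=(h_1^q,\dots,h_m^q)A_q\subseteq F^b.
\]
Note that the number $m$ of generators does not depend on $q$.

Fix a real number $\eta\in[0,1]$, and apply Lemma \ref{lem:count} with $r=\lfloor\eta q\rfloor$. As $q\to\infty$ we have
\[
\frac{b+r-1}{q}\to t+\eta,\qquad \frac{a+r}{q}\to n-t+\eta,\qquad \frac{r}{q}\to\eta.
\]
Dividing by $q^n$ and using \eqref{eq:image} and \eqref{eq:limit}, we obtain
\begin{equation}\label{eq:eta}
\frac{\lambda(R/(J:f))}{e(J)}\geq V_n(t+\eta)+V_n(t-\eta)-\frac{m\,\eta^n}{n!}.
\end{equation}
Setting $\eta=0$ gives the inequality of the theorem.

Finally, suppose that $n\geq3$ and $t<n/2$. As $\eta\to0$, the right hand side of \eqref{eq:eta} is
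\[
2V_n(t)+V_n''(t)\,\eta^2+o(\eta^2).
\]
By Lemma \ref{lem:convex}, this is strictly greater than $2V_n(t)$ for small $\eta>0$. Hence the inequality is strict. \qed

\section{Isolated hypersurface singularities}\label{sec:sing}
We now return to the Jacobian ideal, and allow any $n\geq1$. Call $f\in\fm^2$ \emph{admissible} if it satisfies the hypotheses of Conjecture \ref{conj}. In this case $J_f$ and $(J_f,f)$ have the same radical, and so $J_f$ is a parameter ideal. In characteristic zero every isolated singularity is admissible.

\subsection*{The Euler conductor}

\begin{theorem}\label{thm:euler}
Let $k$ be any field and let $f\in k[[x_1,\dots,x_n]]$ be admissible.
\begin{enumerate}
\item If $n\geq3$ and $1\leq i<n$, then $J_f:f^i\not\subseteq J_f+\ic{J_f^{(n-i)/2}}$. In particular, $J_f:f^{n-2}\not\subseteq\ic{J_f}$.
\item If $n\leq3$, then $J_f:f\not\subseteq\ic{J_f}$.
\end{enumerate}
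\end{theorem}
\begin{proof}
Since $f\in\ic{J_f}$, we have $f^i\in\ic{J_f^i}$. The first statement is therefore Corollary \ref{cor:order}, applied to $f^i$ with $w=i$. It includes the case $n=3$ of the second statement.

Let $n=2$. By Proposition \ref{prop:upper}, the colength of $J_f:f$ is at most $2V_2(1/2)e(J_f)=e(J_f)/4$. If this ideal were contained in $\ic{J_f}$, then by Theorem \ref{thm:lower} its colength would be at least $2V_2(1)e(J_f)=e(J_f)$, which is impossible. If $n=1$, then every ideal of $R$ is integrally closed. Hence $f\in J_f$ and $J_f:f=R$, whereas $\ic{J_f}\subseteq\fm$.
\end{proof}

\subsection*{Deformations of Fermat singularities}
In this subsection $k$ has characteristic zero. Let $L=x_1+\dots+x_n$. We use the strong Lefschetz property of monomial complete intersections \cite{Stanley,Watanabe} in the following form: in the graded ring $k[x]/(x_1^s,\dots,x_n^s)$, multiplication by $L^D$ is injective in degree $j$ whenever $2j+D\leq n(s-1)$.

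For $d\geq3$, consider the polynomial
\[
f_d=x_1^d+\dots+x_n^d+L^{d+1}.
\]
Up to rescaling, the case $n=5$, $d=4$ is the example of \cite[Theorem 7.3]{ZZ}. The following lemma extends the computation given there.

\begin{lemma}\label{lem:fermat}
The polynomial $f=f_d$ is admissible, and $\ic{J_f}=\fm^{d-1}$. If $i$ and $s$ are positive integers such that
\begin{equation}\label{eq:range}
2(s-1)+i(d+1)\leq n(d-2),
\end{equation}
then $J_f:f^i\subseteq J_f+\fm^s$.
\end{lemma}
\begin{proof}
The initial form of $\partial_jf$ is $d\,x_j^{d-1}$. By Nakayama's lemma, $\fm^N=J_f\,\fm^{N-d+1}$ for large $N$. Hence $J_f$ is a reduction of the integrally closed ideal $\fm^{d-1}$, which contains $f$. This proves the first statement, and shows that $\lambda(R/J_f)=e(\fm^{d-1})=(d-1)^n$. Comparing dimensions, we see that the surjection
\[
k[x]/(x_1^{d-1},\dots,x_n^{d-1})\to\mathrm{gr}_\fm(R/J_f)
\]
is an isomorphism.

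Applying the Euler vector field gives $\sum_jx_j\partial_jf-d\cdot f=L^{d+1}$. Therefore $J_f:f^i=J_f:L^{i(d+1)}$. If $g\notin J_f+\fm^s$, then its class in $R/J_f$ has a nonzero initial form of degree at most $s-1$. By \eqref{eq:range} and the Lefschetz property, the product of this form with $L^{i(d+1)}$ is nonzero. Hence $g\notin J_f:f^i$.
\end{proof}

\begin{example}\label{ex:zero}
Let $n\geq4$. Then \eqref{eq:range} holds for $d=5$, $i=1$ and $s=4$. Hence
\[
f=x_1^5+\dots+x_n^5+(x_1+\dots+x_n)^6
\]
satisfies $J_f:f\subseteq\fm^4=\ic{J_f}$.
\end{example}

Letting $d$ grow shows that Theorem \ref{thm:euler} cannot be improved.

\begin{proposition}\label{prop:sharp}
Let $k$ have characteristic zero, let $1\leq i<n$, and let $t$ be a rational number with $0<t<(n-i)/2$. Then for all large $d$, the polynomial $f=f_d$ satisfies
\[
J_f:f^i\subseteq J_f+\ic{J_f^t}.
\]
In particular, if $n\geq4$ and $d$ is large, then $J_f:f^{n-3}\subseteq\ic{J_f}$.
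\end{proposition}
\begin{proof}
Let $s=\lceil t(d-1)\rceil$. Since $\ic{J_f}=\fm^{d-1}$, we have $\fm^s\subseteq\ic{J_f^t}$. Since $2t+i<n$, the inequality \eqref{eq:range} holds for large $d$. The last statement is the case $i=n-3$, $t=1$.
\end{proof}

The Lefschetz property also shows that the constant in Corollary \ref{cor:lech} is optimal.

\begin{example}
Let $n\geq2$ and $s\geq2$, and let $I=(x_1^s,\dots,x_n^s):L^{(n-2)(s-1)}$. By the Lefschetz property $I\subseteq\fm^s$, so that $e(I)\geq s^n$. The quotient $R/I$ is a graded Gorenstein ring with socle in degree $2s-2$. Its Hilbert function is symmetric, and hence $\lambda(R/I)\leq2\binom{n+s-1}{n}$. Together with Corollary \ref{cor:lech}, this shows that $e(I)/\lambda(R/I)\to n!/2$ as $s\to\infty$.
\end{example}

\subsection*{The range of the conjecture}
The Lefschetz property can fail in positive characteristic. There we use a different construction, based on the fact that $p$-th powers do not contribute to the Jacobian ideal.

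\begin{example}\label{ex:p}
Let $k$ have characteristic $p>0$ and let $n\geq4$. Set $h=x_1x_2+x_3x_4$ and
\[
f=x_1^{2p+1}+\dots+x_n^{2p+1}+h^p.
\]
Then $J_f=K^{[p]}$, where $K=(x_1^2,\dots,x_n^2)$. Hence $\ic{J_f}=\fm^{2p}$, and $f$ is admissible. Since $f\equiv h^p$ modulo $J_f$, it follows from \eqref{eq:kunz} that $J_f:f=(K:h)^{[p]}$. Modulo $K$, the products $x_jh$ are
\[
x_1x_3x_4,\quad x_2x_3x_4,\quad x_1x_2x_3,\quad x_1x_2x_4,\quad\text{and}\quad x_j(x_1x_2+x_3x_4)\ \text{ for } j>4.
\]
These are linearly independent. Therefore the homogeneous ideal $K:h$ is contained in $\fm^2$, and $J_f:f\subseteq\fm^{2p}=\ic{J_f}$.
\end{example}

\begin{theorem}\label{thm:exact}
Let $k$ be any field. Conjecture \ref{conj} holds for all admissible $f\in k[[x_1,\dots,x_n]]$ if and only if $n\leq3$.
\end{theorem}
\begin{proof}
For $n\leq3$ it holds by Theorem \ref{thm:euler}. For $n\geq4$ it fails by Examples \ref{ex:zero} and \ref{ex:p}.
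\end{proof}

\begin{thebibliography}{99}

\bibitem{An1} H.~Ananthnarayan. The Gorenstein colength of an Artinian local ring. \emph{J. Algebra}, 320, 2008.

\bibitem{An2} H.~Ananthnarayan. Computing Gorenstein colength. \emph{J. Commut. Algebra}, 1, 2009.

\bibitem{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay rings}. Cambridge University Press, revised edition, 1998.

\bibitem{HS} C.~Huneke and I.~Swanson. \emph{Integral closure of ideals, rings, and modules}. London Math. Soc. Lecture Note Series 336. Cambridge University Press, 2006.

\bibitem{Kunz} E.~Kunz. Characterizations of regular local rings of characteristic $p$. \emph{Amer. J. Math.}, 91, 1969.

\bibitem{Lech} C.~Lech. Note on multiplicities of ideals. \emph{Ark. Mat.}, 4, 1960.

\bibitem{MZ} H.~Ma and H.~Zuo. Preprint on the Milnor and Tjurina numbers of hypersurface singularities in arbitrary characteristic. Cited here through \cite{ZZ}.

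\bibitem{Saito} K.~Saito. Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen. \emph{Invent. Math.}, 14, 1971.

\bibitem{Stanley} R.~P. Stanley. Weyl groups, the hard Lefschetz theorem, and the Sperner property. \emph{SIAM J. Algebraic Discrete Methods}, 1, 1980.

\bibitem{Taylor} W.~D. Taylor. Interpolating between Hilbert--Samuel and Hilbert--Kunz multiplicity. \emph{J. Algebra}, 509, 2018.

\bibitem{Teter} W.~Teter. Rings which are a factor of a Gorenstein ring by its socle. \emph{Invent. Math.}, 23, 1974.

\bibitem{Watanabe} J.~Watanabe. The Dilworth number of Artinian rings and finite posets with rank function. In \emph{Commutative algebra and combinatorics}, Adv. Stud. Pure Math. 11, 1987.

\bibitem{WY} K.-i. Watanabe and K.-i. Yoshida. Hilbert--Kunz multiplicity of three-dimensional local rings. \emph{Nagoya Math. J.}, 177, 2005.

\bibitem{ZZ} Y.~Zhang and H.~Zuo. The Hassanzadeh--Nasrollah Nejad--Simis conjecture on Euler conductors. arXiv:2610.09833, 2026.

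\end{thebibliography}

\end{document}
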